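# Every crowded pseudocompact space is resolvable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every pseudocompact Tychonoff space without isolated points has two disjoint dense subsets. This answers a question of Comfort and García-Ferreira. The proof works for all crowded feebly compact π-regular spaces, so it also answers a question of Pavlov. Under GCH, all these spaces are $\mathfrak c$-resolvable.

## 1. Introduction

A space is *crowded* if it has no isolated points. It is *$\theta$-resolvable* if it has $\theta$ pairwise disjoint dense subsets, and *resolvable* if it is 2-resolvable. It is *maximally resolvable* if it is $\Delta(X)$-resolvable, where $\Delta(X)$ is the least size of a nonempty open set. We write $c(X)$ for the cellularity of $X$, and $\mathfrak c=2^\omega$.

A space is *π-regular* if it is Hausdorff and every nonempty open set contains the closure of a nonempty open set. It is *feebly compact* if every locally finite family of open sets is finite. Pseudocompact spaces are Tychonoff by convention, and they are exactly the feebly compact Tychonoff spaces.

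Comfort and García-Ferreira [1] asked whether every crowded pseudocompact space is resolvable. Pavlov [10] asked the same for crowded feebly compact regular spaces. The problem is recorded as open in ZFC in [4] and [7]. These spaces are Baire, but that alone does not suffice: crowded irresolvable Baire spaces are consistent relative to a measurable cardinal [5].

### Previous results

- Van Mill [8] proved that crowded pseudocompact spaces with $c(X)=\omega$ are $\mathfrak c$-resolvable.
- Ortiz-Castillo and Tomita [9] proved that those with $c(X)\le\mathfrak c$ are resolvable.
- The strongest results are due to Juhász, Soukup and Szentmiklóssy [4]. A crowded feebly compact π-regular space is $\mathfrak c$-resolvable if $c(X)<\mathfrak c^{+\varrho}$ for some regular $\varrho<\mathfrak c$. The bound on $c(X)$ can be dropped if both $\nu^\omega=\nu^+$ and $\square_\nu$ hold for every singular $\nu$ of countable cofinality.

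### New results

Our main theorem needs no bound on the space and no additional axiom.

**Theorem A.** *Every crowded feebly compact π-regular space is resolvable. In particular, every crowded pseudocompact space is resolvable.*

The proof gives uncountably many dense sets except in one configuration of cardinal arithmetic. Call a cardinal $\mu$ *exceptional* if $\operatorname{cf}\mu=\omega<\mu$ and the cardinal $\kappa=2^{<\mu}$ satisfies
$$2^\sigma<\kappa\ \text{ for all }\sigma<\mu,\qquad\text{and}\qquad 2^\mu<2^\kappa .$$
A strong limit cardinal is never exceptional, because then $\kappa=\mu$.

**Theorem B.** *Let $X$ be crowded, feebly compact and π-regular. If there is no exceptional $\mu$ with $2^{<\mu}\le c(X)$, then $X$ is $\omega_1$-resolvable. In particular:*

1. *under GCH, $X$ is $\mathfrak c$-resolvable;*
2. *in ZFC, $X$ is $\omega_1$-resolvable if $c(X)<(2^{\aleph_n})^{+\omega}$ for some $n<\omega$.*

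Unlike the result of [4], part 1 uses no square principle. Section 7 gives a by-product on countably compact spaces.

### Method

Part of our argument resembles that of Lipin's paper [6]. He applies an accumulation-point property to every member of an almost disjoint family that is larger than its underlying set. He sorts the points according to whether many or few members accumulate at them, and obtains disjoint dense sets by counting.

This cannot be applied to countable sets of points here, since all countable subsets of a crowded pseudocompact space may be closed [12]. We work with open sets instead. Our almost disjoint family consists of branches of a tree of open sets, and we colour the accumulation points rather than the members of the family (Lemma 2).

The count works when the tree is small, and sorting the points reduces the problem to that case (Lemma 3). The points at which infinitely many members of one level accumulate form a meager set. If this set is dense, it resolves the space. If it is not dense, the tree locally has finite levels, however large $c(X)$ is. Trees of uncountable height are handled with stationary sets (Lemma 4).

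Trees of open sets and boundary points of their branches were used for this problem in [4]. That proof needs a colouring of $D(\lambda)^\omega$, for large discrete spaces $D(\lambda)$, in which every Cantor set gets every colour. Lemmas 3 and 4 remove this need. The diagonalization in Lemma 2 is Bernstein's, and Lemma 1 is a topological form of a standard distributivity argument for Boolean algebras.

## 2. Preliminaries

Throughout, $X$ is a crowded feebly compact π-regular space. The letters $G,O,V,W$, with or without indices, denote **nonempty open** subsets of $X$.

A point is an *accumulation point* of a sequence of sets $(P_n)_{n<\omega}$ if each of its neighbourhoods meets $P_n$ for infinitely many $n$. We use three standard facts.

**(F1)** Every sequence of nonempty open sets has an accumulation point. This is a restatement of feeble compactness.

**(F2)** Suppose that $\overline{V_{n+1}}\subseteq V_n$ and $P_n\subseteq V_n$ for all $n$. Then every accumulation point of $(P_n)$ lies in each $\overline{V_{n+1}}$, and hence in $\bigcap_nV_n$. In particular $\bigcap_nV_n\neq\emptyset$, by (F1). Together with π-regularity, this shows that $X$ is a Baire space.

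**(F3)** If every $G$ contains a nonempty $\theta$-resolvable open set, then $X$ is $\theta$-resolvable. Indeed, a maximal disjoint family of such open sets has dense union, and for each $\xi<\theta$ we take the union of their $\xi$-th dense sets.

**Definition.** Let $\lambda$ be an infinite regular cardinal. A *$\lambda$-matrix on $O$* is a sequence $(\mathcal A_\alpha)_{\alpha<\lambda}$ such that:

- **(M1)** each $\mathcal A_\alpha$ is a disjoint family of nonempty open subsets of $O$ whose union is dense in $O$;
- **(M2)** if $\alpha<\beta$, then every member of $\mathcal A_\beta$ is contained in a member of $\mathcal A_\alpha$;
- **(M3)** every $W\subseteq O$ meets at least two members of some $\mathcal A_\alpha$.

For $W\subseteq O$ put
$$\mathcal A_\alpha[W]=\{A\in\mathcal A_\alpha:A\cap W\ne\emptyset\}.$$
The cardinal $|\mathcal A_\alpha[W]|$ is nondecreasing in $\alpha$. Indeed, if $A\in\mathcal A_\alpha[W]$ and $\beta>\alpha$, then $A\cap W$ meets a member of $\mathcal A_\beta$, and that member is contained in $A$.

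The families $\{A\cap W:A\in\mathcal A_\alpha[W]\}$ form a $\lambda$-matrix on $W$, which we call the *restriction* to $W$.

## 3. Matrices exist locally

**Lemma 1.** *For every $G$ there are $O\subseteq G$, an infinite cardinal $\mu$, and a $\operatorname{cf}\mu$-matrix $(\mathcal A_\alpha)$ on $O$ such that:*

*(a) for each $\alpha$ there is a cardinal $\sigma<\mu$ with $|\mathcal A_\alpha|\le 2^\sigma$;*

*(b) if $\operatorname{cf}\mu=\omega<\mu$, then for every $W\subseteq O$ and every cardinal $\sigma<\mu$ there is $n$ with $|\mathcal A_n[W]|>2^\sigma$.*

Clauses (a) and (b) are needed only for Theorem B.

*Proof.* For an open set $U$, put $U^0=U$ and $U^1=X\setminus\overline U$. These are disjoint open sets with dense union. Say that $V$ *decides* $U$ if $V$ misses $U^0$ or misses $U^1$. Say that a family $\mathcal U$ of open sets *shatters* $O$ if no $V\subseteq O$ decides all members of $\mathcal U$.

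Since $X$ is crowded and Hausdorff, every $V$ contains two disjoint nonempty open sets, and $V$ decides neither of them. So the family of all open sets shatters $G$. Let $\mu$ be the least size of a family that shatters some nonempty open subset of $G$. Fix such a family $\{U_\xi:\xi<\mu\}$, shattering $O\subseteq G$. Finitely many sets can be decided by shrinking finitely many times, so $\mu$ is infinite.

Let $(\gamma_\alpha)_{\alpha<\operatorname{cf}\mu}$ be an increasing cofinal sequence in $\mu$. For $s:\gamma_\alpha\to2$ put
$$C_s=O\setminus\overline{\bigcup_{\xi<\gamma_\alpha}U_\xi^{1-s(\xi)}}.$$
Let $\mathcal A_\alpha$ consist of the nonempty sets $C_s$ with $s:\gamma_\alpha\to2$. Then (a) and (M2) are clear.

We check (M1). If $s(\xi)\ne t(\xi)$, then the open set $C_s\cap C_t$ misses the dense set $U_\xi^0\cup U_\xi^1$, so it is empty. Now let $W\subseteq O$. By the minimality of $\mu$, some $V\subseteq W$ decides every $U_\xi$ with $\xi<\gamma_\alpha$. Choose $s$ so that $V$ misses each $U_\xi^{1-s(\xi)}$. Since $V$ is open, $V\subseteq C_s$. Thus $\bigcup\mathcal A_\alpha$ is dense in $O$.

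For (M3), let $W\subseteq O$. There is $\xi$ such that $W$ meets both $U^0_\xi$ and $U^1_\xi$. Take $\alpha$ with $\gamma_\alpha>\xi$. For each $i<2$, the set $W\cap U_\xi^i$ meets some $C_s\in\mathcal A_\alpha$, and necessarily $s(\xi)=i$. So $W$ meets two members of $\mathcal A_\alpha$.

Finally, suppose that (b) fails for $W$ and $\sigma$. We may take $\sigma$ infinite. Choose injections $e_n:\mathcal A_n[W]\to\{0,1\}^\sigma$, and put
$$U_{n,i}=\bigcup\{A\in\mathcal A_n[W]:e_n(A)(i)=0\}\qquad(n<\omega,\ i<\sigma).$$
Every $V\subseteq W$ meets two distinct members $A,B$ of some $\mathcal A_n[W]$. After swapping them if necessary, there is $i$ with $e_n(A)(i)=0$ and $e_n(B)(i)=1$. Then $A\subseteq U^0_{n,i}$ and $B\subseteq U^1_{n,i}$, so $V$ does not decide $U_{n,i}$. Thus a family of size at most $\sigma<\mu$ shatters $W$, a contradiction. ∎

## 4. Matrices of countable height

**Lemma 2.** *Let $\kappa$ be an infinite cardinal, and let $\kappa_k$ $(k<\omega)$ be cardinals with $2\le\kappa_k\le\kappa$ and $\prod_k\kappa_k=2^\kappa$. Let $(\mathcal A_n)$ be an $\omega$-matrix on $O$ with $|\mathcal A_n|\le\kappa$ for all $n$. Suppose that for every $W\subseteq O$ and every $k$ there is $n$ with $|\mathcal A_n[W]|\ge\kappa_k$. Then $O$ is $2^\kappa$-resolvable.*

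*In particular, if $O$ carries an $\omega$-matrix with all $\mathcal A_n$ finite, then $O$ is $\mathfrak c$-resolvable.*

*Proof.* A *branch* is a decreasing sequence $b\in\prod_n\mathcal A_n$. Put $K(b)=\bigcap_nb(n)$. Distinct branches agree only on a finite initial segment, so their graphs form an almost disjoint family. The sets $K(b)$ are pairwise disjoint.

*Claim.* To every $W\subseteq O$ we can assign a set $E_W$ of branches so that:

1. $|E_W|=2^\kappa$;
2. $K(b)\cap W\neq\emptyset$ for all $b\in E_W$;
3. the family $\mathcal E=\{E_W:W\subseteq O\}$ has size at most $2^\kappa$.

Let $T=\bigcup_{k<\omega}\prod_{i<k}\kappa_i$, a tree of finite sequences of size at most $\kappa$. Fix $W$ and put $W_\emptyset=W$. Suppose that $W_t$ is defined, where $t\in T$ has length $k$. Choose $n(t)\ge k$ with $|\mathcal A_{n(t)}[W_t]|\ge\kappa_k$, and choose distinct sets
$$A_{t^\frown\xi}\in\mathcal A_{n(t)}[W_t]\qquad(\xi<\kappa_k).$$
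By π-regularity, choose $W_{t^\frown\xi}$ with
$$\overline{W_{t^\frown\xi}}\subseteq W_t\cap A_{t^\frown\xi}.$$

For each function $f\in\prod_k\kappa_k$, (F2) gives a point $x_f\in\bigcap_kW_{f\restriction k}$. Since $n(f\restriction k)\ge k$, there is a unique member $b_f(k)$ of $\mathcal A_k$ that contains $A_{f\restriction(k+1)}$. All the sets $b_f(k)$ contain $x_f$. Hence $b_f$ is a branch and $x_f\in K(b_f)\cap W$.

Suppose that $f\neq g$, and let $t$ be their longest common initial segment. Then $x_f$ and $x_g$ lie in different members of $\mathcal A_{n(t)}$, so $b_f\ne b_g$. Therefore $E_W=\{b_f:f\in\prod_k\kappa_k\}$ satisfies 1 and 2.

The set $E_W$ is determined by the map $t\mapsto A_t$ from $T\setminus\{\emptyset\}$ to $\bigcup_n\mathcal A_n$. There are at most $\kappa^\kappa=2^\kappa$ such maps. This gives 3 and proves the Claim.

Now well-order $\mathcal E\times2^\kappa$ in order type $2^\kappa$. Recursively choose pairwise distinct branches $b(E,\xi)\in E$ for $(E,\xi)\in\mathcal E\times2^\kappa$. This is possible because $|E|=2^\kappa$, while fewer than $2^\kappa$ branches have been used at any stage. The sets
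$$D_\xi=\bigcup_{E\in\mathcal E}K\bigl(b(E,\xi)\bigr)\qquad(\xi<2^\kappa)$$
are pairwise disjoint. By 2, each of them meets every $W\subseteq O$.

For the last assertion, take $\kappa=\omega$ and $\kappa_k=2$, and use (M3). ∎

The next lemma places no restriction on the sizes of the levels.

**Lemma 3.** *If $O$ carries an $\omega$-matrix, then $O$ contains a nonempty resolvable open set.*

*Proof.* Let $(\mathcal A_n)$ be the matrix. Let $H_n$ be the set of all $x\in O$ such that every neighbourhood of $x$ meets infinitely many members of $\mathcal A_n$. Put $H=\bigcup_nH_n$.

A point of $\bigcup\mathcal A_n$ has a neighbourhood that meets only one member of $\mathcal A_n$. So $H_n\subseteq O\setminus\bigcup\mathcal A_n$, which is nowhere dense by (M1). Thus $H$ is meager. Since $X$ is Baire, $O\setminus H$ is dense in $O$.

If $H$ is also dense in $O$, then $O$ is resolvable.

Otherwise, π-regularity gives $W$ with $\overline W\subseteq O\setminus H$. We claim that every $\mathcal A_n[W]$ is finite. Suppose that $A_0,A_1,\dots$ are distinct members of $\mathcal A_n[W]$. By (F1), the sequence $(W\cap A_k)_{k<\omega}$ has an accumulation point. This point lies in $\overline W\cap H_n$, a contradiction.

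So the restriction of the matrix to $W$ has finite levels. By Lemma 2, $W$ is $\mathfrak c$-resolvable. ∎

## 5. Matrices of uncountable height

Let $\lambda$ be regular and uncountable, and put $S^\lambda_\omega=\{\delta<\lambda:\operatorname{cf}\delta=\omega\}$. We use two classical facts (see [2, Chapter 8]).

- For every $h:\lambda^{<\omega}\to\lambda$, the set $C_h=\{\delta<\lambda:h[\delta^{<\omega}]\subseteq\delta\}$ is closed and unbounded.
- The set $S^\lambda_\omega$ can be partitioned into $\lambda$ stationary sets (Ulam, Solovay).

**Lemma 4.** *If $\lambda$ is regular and uncountable and $O$ carries a $\lambda$-matrix, then $O$ is $\lambda$-resolvable.*

*Proof.* Let $(\mathcal A_\alpha)_{\alpha<\lambda}$ be the matrix. For $\delta\in S^\lambda_\omega$, let $L_\delta$ be the set of all $x\in O$ such that:

(i) $x\in\bigcup\mathcal A_\beta$ for every $\beta<\delta$;

(ii) for every neighbourhood $N$ of $x$ there is $\beta<\delta$ such that $N$ meets two members of $\mathcal A_\beta$.

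The sets $L_\delta$ are pairwise disjoint. Indeed, let $\delta<\delta'$ and $x\in L_{\delta'}$. By (i), $x$ lies in some $A\in\mathcal A_\delta$. By (M2), the neighbourhood $A$ meets only one member of $\mathcal A_\beta$ for each $\beta<\delta$. So $x\notin L_\delta$.

*Claim.* For every $W\subseteq O$ there is a closed unbounded $C\subseteq\lambda$ such that $W\cap L_\delta\ne\emptyset$ for all $\delta\in C\cap S^\lambda_\omega$.

Define $W_s$ for $s\in\lambda^{<\omega}$ by recursion. Put $W_\emptyset=W$. Given $W_s$ and $\alpha<\lambda$, pick $A\in\mathcal A_\alpha[W_s]$ and choose $W_{s^\frown\alpha}$ with
$$\overline{W_{s^\frown\alpha}}\subseteq W_s\cap A.$$
By (M3), choose $h(s)<\lambda$ such that $W_s$ meets two members of $\mathcal A_{h(s)}$. We show that $C=C_h$ works.

Let $\delta\in C_h\cap S^\lambda_\omega$, and let $(\alpha_n)_{n<\omega}$ be increasing and cofinal in $\delta$. Put
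$$s_n=(\alpha_0,\dots,\alpha_{n-1}),\qquad V_n=W_{s_n},\qquad\beta_n=h(s_n).$$
Then $\overline{V_{n+1}}\subseteq V_n$ and $\beta_n<\delta$. By (F2), the set $K=\bigcap_nV_n$ is a nonempty subset of $W$.

Each $V_{n+1}$ is contained in a member of $\mathcal A_{\alpha_n}$. Since the $\alpha_n$ are cofinal in $\delta$, for every $\beta<\delta$ there is a unique $A(\beta)\in\mathcal A_\beta$ with $K\subseteq A(\beta)$. By the choice of $h$, we can pick
$$B_n\in\mathcal A_{\beta_n}[V_n]\quad\text{with}\quad B_n\ne A(\beta_n).$$

By (F1), the sequence $(V_n\cap B_n)_{n<\omega}$ has an accumulation point $x$. By (F2), $x\in K$. Hence $x\in W$ and (i) holds. Every neighbourhood of $x$ meets some $B_n$. It also meets $A(\beta_n)$, which contains $x$. So (ii) holds, and the Claim is proved.

Partition $S^\lambda_\omega$ into stationary sets $S_\xi$ $(\xi<\lambda)$, and put $D_\xi=\bigcup_{\delta\in S_\xi}L_\delta$. These sets are pairwise disjoint. By the Claim, each of them meets every $W\subseteq O$. ∎

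## 6. Proofs of the theorems

**Proof of Theorem A.** Given $G$, Lemma 1 provides $O\subseteq G$ and a $\lambda$-matrix on $O$, for some infinite regular $\lambda$. Apply Lemma 3 if $\lambda=\omega$, and Lemma 4 if $\lambda>\omega$. In both cases $G$ contains a nonempty resolvable open set. By (F3), $X$ is resolvable. ∎

**Proof of Theorem B.** Given $G$, take $O$, $\mu$ and $(\mathcal A_\alpha)$ from Lemma 1. By (F3), it suffices to show that $O$ is $\omega_1$-resolvable.

If $\operatorname{cf}\mu>\omega$, apply Lemma 4. If $\mu=\omega$, then the levels are finite by (a), and Lemma 2 applies.

Suppose that $\operatorname{cf}\mu=\omega<\mu$, and put $\kappa=2^{<\mu}\ge\mu$. By (a), $|\mathcal A_n|\le\kappa$ for all $n$. By (b), for every $\sigma<\mu$ there is $n$ with
$$2^\sigma<|\mathcal A_n|\le\min\{\kappa,c(X)\}.$$
So $2^\sigma<\kappa$ for all $\sigma<\mu$, and $\kappa\le c(X)$. By hypothesis $\mu$ is not exceptional, so $2^\mu=2^\kappa$.

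Let $(\mu_k)_{k<\omega}$ be infinite cardinals increasing to $\mu$, and put $\kappa_k=2^{\mu_k}$. Then
$$\prod_k\kappa_k=2^{\sum_k\mu_k}=2^\mu=2^\kappa.$$
Clause (b) supplies the remaining hypothesis of Lemma 2, so $O$ is $2^\kappa$-resolvable. This proves the main assertion.

Under GCH, every singular cardinal is a strong limit and $\mathfrak c=\omega_1$. This gives part 1.

For part 2, let $\mu$ be exceptional. Then $\mu\ge\aleph_\omega$, and the supremum defining $2^{<\mu}$ is not attained. So $2^{<\mu}$ is a limit cardinal above $2^{\aleph_n}$. Hence $2^{<\mu}\ge(2^{\aleph_n})^{+\omega}>c(X)$, and the main assertion applies. ∎

## 7. A by-product for countably compact spaces

Pytkeev [11] proved that crowded countably compact regular spaces are $\omega_1$-resolvable. Lipin [6, Corollary 5.1] proved that such a space is maximally resolvable if $|X|=\Delta(X)$ has countable cofinality. The argument of Lemma 4 settles the case of regular cardinality.

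**Theorem C.** *Let $X$ be crowded, countably compact and π-regular. If $\kappa=|X|=\Delta(X)$ is a regular cardinal, then $X$ is maximally resolvable.*

*Proof.* The space $X$ is feebly compact, so Section 2 applies. As $X$ is crowded, Hausdorff and Baire, $\kappa>\omega$. Call a set *small* if it has size less than $\kappa$. Fix $G$. By (F3), it suffices to find a $\kappa$-resolvable $O\subseteq G$.

*Case 1: there are $O\subseteq G$ and a small set $R$ such that every small subset of $O\setminus R$ is nowhere dense.*

Since $\Delta(X)=\kappa$, the set $O\setminus R=\{z_\xi:\xi<\kappa\}$ is dense in $O$. The sets $F_\alpha=\overline{\{z_\xi:\xi<\alpha\}}$, for $\alpha<\kappa$, are nowhere dense. The sets $L_\delta=F_\delta\setminus\bigcup_{\alpha<\delta}F_\alpha$ are pairwise disjoint.

Given $W\subseteq O$, choose $W_s$ and $h(s)$ for $s\in\kappa^{<\omega}$ so that
$$W_\emptyset=W,\qquad\overline{W_{s^\frown\alpha}}\subseteq W_s\setminus F_\alpha,\qquad z_{h(s)}\in W_s.$$
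Let $\delta\in C_h\cap S^\kappa_\omega$. Take $(\alpha_n)$ increasing and cofinal in $\delta$, and put $s_n=(\alpha_0,\dots,\alpha_{n-1})$. By countable compactness, the sequence $(z_{h(s_n)})_{n<\omega}$ has a cluster point $x$. Since $h(s_n)<\delta$ for all $n$, we have $x\in F_\delta$. By (F2), $x\in\bigcap_nW_{s_n}$, so $x$ lies in $W$ and in no $F_{\alpha_n}$. Thus $x\in W\cap L_\delta$.

As in Lemma 4, a partition of $S^\kappa_\omega$ into $\kappa$ stationary sets now shows that $O$ is $\kappa$-resolvable.

*Case 2: otherwise.* Here we follow an argument from [3]. Some small subset of $G$ is somewhere dense, so some $O\subseteq G$ has a small dense subset. Every disjoint family of nonempty open subsets of $O$ is therefore small.

Let $R$ be small. Take a maximal disjoint family of sets $V\subseteq O$ each of which has a small dense subset missing $R$. Since Case 1 fails, the union of this family is dense in $O$. Since $\kappa$ is regular, $O$ has a small dense subset missing $R$.

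By recursion, taking for $R$ the union of the sets already chosen, we obtain $\kappa$ pairwise disjoint dense subsets of $O$. ∎

## 8. What remains open

We do not know whether ZFC proves that every crowded pseudocompact space is $\mathfrak c$-resolvable, or even 3-resolvable. By Theorem B, such a space can fail to be $\omega_1$-resolvable only if there is an exceptional cardinal $\mu$ with $2^{<\mu}\le c(X)$.

## References

1. W. W. Comfort and S. García-Ferreira, *Resolvability: a selective survey and some new results*, Topology Appl. 74 (1996), 149–167.
2. T. Jech, *Set Theory*, third millennium edition, Springer, 2003.
3. I. Juhász, L. Soukup and Z. Szentmiklóssy, *Resolvability of spaces having small spread or extent*, arXiv:math/0609091.
4. I. Juhász, L. Soukup and Z. Szentmiklóssy, *Coloring Cantor sets and resolvability of pseudocompact spaces*, Comment. Math. Univ. Carolin. 59 (2018), 523–529.
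5. K. Kunen, A. Szymański and F. Tall, *Baire irresolvable spaces and ideal theory*, Ann. Math. Sil. 2(14) (1986), 98–107.
6. A. E. Lipin, *Resolvability and complete accumulation points*, arXiv:2301.12748.
7. A. E. Lipin, *On resolvability, connectedness and pseudocompactness*, arXiv:2308.01259.
8. J. van Mill, *Every crowded pseudocompact ccc space is resolvable*, Topology Appl. 213 (2016), 127–134.
9. Y. F. Ortiz-Castillo and A. H. Tomita, *Pseudocompactness and resolvability*, Fund. Math. 241 (2018), 127–142.
10. O. Pavlov, *Problems on (ir)resolvability*, in: Open Problems in Topology II, Elsevier, 2007.
11. E. G. Pytkeev, *Resolvability of countably compact regular spaces*, Proc. Steklov Inst. Math. (2002), suppl. 2, S152–S154.
12. D. B. Shakhmatov, *A pseudocompact Tychonoff space all countable subsets of which are closed and C\*-embedded*, Topology Appl. 22 (1986), 139–144.
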